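# The Fan Displacement Rule by Counting Monomials

Claude

*Autonomous unpublished manuscript*

*Abstract.* Fulton and Sturmfels showed that products in the Chow cohomology ring of a complete toric variety can be computed by displacing its fan. We give a short proof. The diagonal is moved by a one-parameter subgroup, and its limit is read off on the standard affine charts. A separating hyperplane determines which orbits can occur. Along each of these, the coordinate ring of the limit has exactly one monomial for each character of the torus, so the multiplicity is a number of cosets. The proof works with integer coefficients, for all complete fans, over any field.

## Introduction

Let $X$ be the toric variety of a complete fan $\Delta$ in a lattice $N$ of rank $n$. An operational Chow cohomology class $c\in A^p(X)$ has a degree
$$c(\sigma)\;=\;\deg\,(c\cap[V(\sigma)])$$
on the orbit closure of each cone $\sigma$ of codimension $p$. The function $\sigma\mapsto c(\sigma)$ is the *Minkowski weight* of $c$, and it determines $c$. The main theorem of Fulton and Sturmfels [5] gives the weight of a product.

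Write $N_\sigma$ for the sublattice generated by $\sigma\cap N$. A translate $\sigma+v$ meets $\tau$ exactly when $v$ lies in the cone $\tau-\sigma$ of differences. Call $v\in N$ *generic* if every cone $\tau-\sigma$ containing it, with $\sigma,\tau\in\Delta$, has dimension $n$. This holds outside finitely many proper subspaces.

**Theorem** (Fulton–Sturmfels). *Let $v\in N$ be generic, $c\in A^p(X)$ and $\tilde c\in A^q(X)$. For every cone $\gamma$ of codimension $p+q$,*
$$(c\cup\tilde c)(\gamma)\;=\;\sum\,[N:N_\sigma+N_\tau]\cdot c(\sigma)\cdot\tilde c(\tau),$$
*summed over the cones $\sigma,\tau\supset\gamma$ of codimensions $p$ and $q$ such that $\sigma+v$ meets $\tau$.*

Two ideas in our proof come from the original one. The product is determined by the class of the diagonal in $X\times X$, as shown by Fulton, MacPherson, Sottile and Sturmfels [4]. That class is found by moving the diagonal in the direction $v$, as in [5].

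The simplification is in computing the result of this motion, which is the bulk of the original proof. In [5, Lemma 3.4] one first finds the class of a subtorus of codimension one, from the divisor of a binomial. For a general subtorus one builds a second toric variety from a slice of the fan, applies the first case there, and pushes forward. Each coefficient is then an order of vanishing times the degree of a map, and these are combined by identities among lattice indices. Wu [10] gives a variant using a family over $\mathbf P^1$, again by way of an auxiliary toric variety. For projective $X$ the lemma also follows from the Chow form computations of [6]. Katz [7] treats more general limits by tropical methods, and [1] extends the rule to toric variety bundles.

Here there is no second fan, no special case, and no push-forward of divisors from an auxiliary toric variety. We write down the coordinate ring of the family on each chart and set the parameter equal to zero. The whole computation is Lemma 3.1, an elementary statement about a ring spanned by monomials. Neither the Künneth and duality theorems of [4] nor any result of [5] is used.

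The count in Lemma 3.1 is modeled on the theory of initial ideals of toric ideals, where multiplicities are lattice indices and quotient rings have one monomial in each degree; see Sturmfels [8, Chapters 8 and 10]. Wang [9] has studied the limit of the diagonal on affine charts in order to compute products in $K$-theory, for nonsingular fans in which all the finite indices $[N:N_\sigma+N_\tau]$ equal one.

Section 1 contains the formal step from a diagonal to a product. In Section 2 we state the formula for the diagonal and deduce the theorem. That formula is proved in Section 3.

## 1. Chow cohomology and Minkowski weights

We work over a field $K$ and use the notation of [3]. The lattice dual to $N$ is $M$, and $T=\operatorname{Spec}K[M]$ is the torus, with characters $x^u$. For a cone $\sigma$ put $S_\sigma=\sigma^\vee\cap M$ and $M(\sigma)=\sigma^\perp\cap M$. The chart $U_\sigma=\operatorname{Spec}K[S_\sigma]$ is the union of the orbits of the faces of $\sigma$. Its closed orbit is $O_\sigma=\operatorname{Spec}K[M(\sigma)]$, whose closure in $X$ is $V(\sigma)$.

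The proof of the theorem needs only the following from intersection theory.

* A class $c\in A^q(X)$ acts on $A_*(Y)$ for every morphism $g:Y\to X$, by $z\mapsto g^*c\cap z$. These operators commute with proper push-forward and flat pull-back, and the cup product is their composition [2, §§17.1–17.3].
* If a closed subvariety $\Gamma\subset Y\times\mathbf A^1$ dominates $\mathbf A^1$, its fibers $\Gamma_0$ and $\Gamma_1$ have pure dimension $\dim\Gamma-1$, and $[\Gamma_0]=[\Gamma_1]$ in $A_*(Y)$ [2, §1.6]. Each component of a fiber is counted with the length of the local ring at its generic point.

The next two statements are due to [4]. We include their proofs.

**Proposition 1.1.** *Let $g:Y\to X$ be a morphism of varieties, with $X$ complete. Suppose that the class of its graph in $A_*(Y\times X)$ is $\sum m_i\,[W_i\times V_i]$, for subvarieties $W_i\subset Y$ and $V_i\subset X$. Then, for $c\in A^q(X)$,*
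$$g^*c\cap[Y]\;=\sum_{\dim V_i=q} m_i\cdot\deg(c\cap[V_i])\cdot[W_i].$$

*Proof.* Apply the operator $z\mapsto \mathrm{pr}_{1*}(\mathrm{pr}_2^*c\cap z)$ to both expressions for the graph. By compatibility with push-forward, the graph itself gives $g^*c\cap[Y]$. Compatibility with the flat map $W_i\times X\to X$ and the closed embedding $W_i\times X\to Y\times X$ gives
$$\mathrm{pr}_2^*c\cap[W_i\times V_i]\;=\;[W_i]\times(c\cap[V_i]).$$
This pushes forward to $\deg(c\cap[V_i])\,[W_i]$ if $c\cap [V_i]$ is a class of dimension zero, and to $0$ otherwise. ∎

**Corollary 1.2.** *On a complete toric variety, a Chow cohomology class is determined by its Minkowski weight.*

*Proof.* Let $g:Y\to X$ be a morphism from a variety. Since $Y\times O_\sigma$ is open in the product of $Y$ with an affine space, its Chow group is generated by classes $[W\times O_\sigma]$ [2, Propositions 1.8 and 1.9]. By excision, one orbit at a time, the classes $[W\times V(\sigma)]$ generate $A_*(Y\times X)$. Proposition 1.1 therefore expresses $g^*c\cap[Y]$ through the weight of $c$. These classes, for all $g$, determine the operators of $c$. ∎

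The functions that occur as weights are those satisfying the balancing relations of [5, (2.1)]. We will not need this description.

## 2. Multiplication of Minkowski weights

Say that $v\in N$ is *generic for $\gamma$* if $\dim(\tau-\sigma)=n$ whenever $\sigma,\tau\supset\gamma$ and $v\in\tau-\sigma$. A generic vector is generic for every $\gamma$. Let $\delta$ denote the diagonal embedding.

**Theorem 2.1.** *Let $\Delta$ be any fan, and let $v$ be generic for $\gamma\in\Delta$. Then, in $A_*(V(\gamma)\times V(\gamma))$,*
$$[\delta(V(\gamma))]\;=\;\sum\,[N:N_\sigma+N_\tau]\cdot[V(\sigma)\times V(\tau)],\tag{2.1}$$
*summed over the cones $\sigma,\tau\supset\gamma$ with $v\in\tau-\sigma$ and $\operatorname{codim}\sigma+\operatorname{codim}\tau=\operatorname{codim}\gamma$.*

This is [5, Theorem 3.2], with $v$ replaced by $-v$. It implies the product formula at once.

*Proof of the theorem in the introduction.* Apply Proposition 1.1 to $\tilde c$ and the inclusion $V(\gamma)\to X$, whose graph is given by (2.1). The result is
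$$\tilde c\cap[V(\gamma)]\;=\;\sum\,[N:N_\sigma+N_\tau]\cdot\tilde c(\tau)\cdot[V(\sigma)],$$
summed over the pairs in (2.1) with $\operatorname{codim}\tau=q$, and hence $\operatorname{codim}\sigma=p$. Cap with $c$ and take degrees. ∎

**Example 2.2.** The quadric cone $\mathbf P(1,1,2)$ has rays $\rho_1,\rho_2,\rho_3$ through $(1,0)$, $(0,1)$, $(-1,-2)$. Its hyperplane class $h$ has weights $1,2,1$. For $v=(1,1)$, the only pair of rays with $v\in\tau-\sigma$ is $(\sigma,\tau)=(\rho_3,\rho_1)$. The index is $2$, so
$$(h\cup h)(\{0\})=2\cdot h(\rho_3)\cdot h(\rho_1)=2 .$$

**Remark 2.3.** Every vector allowed in [5] is allowed here. It suffices to check this for $\gamma=\{0\}$, since the general case is the same statement in $N/N_\gamma$. The condition in [5] is that $\dim\sigma+\dim\tau=n$ whenever $\sigma+v$ meets $\tau$ in a single point.

Assume this, and let $v\in\tau-\sigma$. The polyhedron $(\sigma+v)\cap\tau$ contains no line, so it has a vertex $y$. Let $\sigma'$ and $\tau'$ be the faces of $\sigma$ and $\tau$ containing $y-v$ and $y$ in their relative interiors. Their linear spans meet only in $0$, because $y$ is a vertex. Hence $(\sigma'+v)\cap\tau'=\{y\}$, and so $\dim(\tau-\sigma)\ge\dim\sigma'+\dim\tau'=n$.

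## 3. The limit of the diagonal

Let $\lambda:\mathbf G_m\to T$ be the one-parameter subgroup given by $v$, so that $x^u(\lambda(t))=t^{\langle u,v\rangle}$. Let $\Gamma\subset X\times X\times\mathbf A^1$ be the closure of the image of
$$T\times\mathbf G_m\to X\times X\times\mathbf A^1,\qquad (x,t)\mapsto(x,\lambda(t)x,t).$$
Over $t\neq0$ this is the graph of the action of $\lambda$ on $X$, so $\Gamma_1=\delta(X)$. Thus $\Gamma_0$ has pure dimension $n$, and $[\delta(X)]=[\Gamma_0]$.

The coordinate ring $R$ of $\Gamma$ over the chart $U_\sigma\times U_\tau$ is the image of the $K[t]$-algebra homomorphism
$$K[S_\sigma]\otimes K[S_\tau]\otimes K[t]\to K[M][t,t^{-1}],\qquad x^a\otimes x^b\mapsto t^{\langle b,v\rangle}x^{a+b}.$$
In other words, $R$ is spanned by the monomials
$$t^jx^{a+b},\qquad a\in S_\sigma,\quad b\in S_\tau,\quad j\ge\langle b,v\rangle.\tag{3.1}$$
The part of $\Gamma_0$ in this chart is $\operatorname{Spec}R/tR$. It is a scheme over the closed orbit $O_\sigma\times O_\tau$, since the coordinate ring of that orbit,
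$$B\;=\;K[M(\sigma)]\otimes K[M(\tau)],$$
is a subring of $K[S_\sigma]\otimes K[S_\tau]$.

**Lemma 3.1.**

(a) *If $v\notin\tau-\sigma$, then $R/tR=0$.*

(b) *If $v\in\tau-\sigma$ and the linear spans of $\sigma$ and $\tau$ are complementary, then $R/tR$ is a free $B$-module of rank $[N:N_\sigma+N_\tau]$.*

*Proof.* (a) Choose $b\in M$ that is nonnegative on the rational polyhedral cone $\tau-\sigma$ and negative at $v$. Then $b\in S_\tau$ and $-b\in S_\sigma$. Taking $a=-b$ in (3.1) gives $t^{-1}\in R$.

(b) Fix $u\in M$, and consider the integers $j$ with $t^jx^u\in R$. There is at least one. Indeed, complementarity provides $e\in M(\tau)$ positive on $\sigma\setminus\{0\}$, and then $a=u+re\in S_\sigma$ and $b=-re\in S_\tau$ for large $r$. These integers are also bounded below. For if $w\in\sigma$ is chosen with $w+v\in\tau$, then any decomposition $u=a+b$ as in (3.1) satisfies
$$\langle b,v\rangle\;=\;\langle a,w\rangle+\langle b,w+v\rangle-\langle u,w\rangle\;\ge\;-\langle u,w\rangle .$$
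So there is a least such $j$. Hence *the $M$-graded ring $R/tR$ is one-dimensional in every degree $u$.*

Each monomial $x^a\otimes x^b$ of $B$ is a unit, so it carries the line of degree $u$ isomorphically onto the line of degree $u+a+b$. By complementarity, the addition map $M(\sigma)\oplus M(\tau)\to M$ is injective with finite cokernel. Therefore $R/tR$ is free over $B$, with one basis element for each coset of $M(\sigma)+M(\tau)$.

The number of cosets is unchanged on passing to the transposed map $N\to N/N_\sigma\oplus N/N_\tau$. The cokernel of that map is $N/(N_\sigma+N_\tau)$, via $(y,z)\mapsto y-z$. ∎

*Proof of Theorem 2.1.* First let $\gamma=\{0\}$. By Lemma 3.1(a), $\Gamma_0$ meets an orbit $O_\sigma\times O_\tau$ only if $v\in\tau-\sigma$. Genericity then forces $\dim\sigma+\dim\tau\ge n$. Thus $\Gamma_0$ meets no orbit of dimension greater than $n$. As it has pure dimension $n$, its components are among the varieties $V(\sigma)\times V(\tau)$ listed in (2.1).

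Take any pair in that list. The spans of $\sigma$ and $\tau$ are complementary, so Lemma 3.1(b) applies. All orbits of $U_\sigma\times U_\tau$ other than the closed one have dimension greater than $n$. The nonempty $n$-dimensional scheme $\operatorname{Spec}R/tR$ therefore has the closed orbit as its support, and $B$ maps isomorphically onto the reduced ring of $R/tR$.

It follows that the local ring of $\Gamma_0$ at the generic point of this orbit is $(R/tR)\otimes_B\operatorname{Frac}(B)$, with residue field $\operatorname{Frac}(B)$. Its length is its dimension over that field, which is $[N:N_\sigma+N_\tau]$. This proves (2.1) for $\gamma=\{0\}$.

In general, apply this case to $V(\gamma)$, whose fan consists of the images $\bar\sigma$ of the cones $\sigma\supset\gamma$ modulo $N_\gamma$. For $\sigma,\tau\supset\gamma$, the cone $\tau-\sigma$ contains the linear span of $\gamma$, so it is the full preimage of $\bar\tau-\bar\sigma$. Hence the image of $v$ is generic and selects the same pairs. Codimensions and indices are unchanged in the quotient. ∎

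**Example 3.2.** In Example 2.2, take $v=(1,1)$ and $(\sigma,\tau)=(\rho_3,\rho_1)$. Write $x,y$ for the characters $x^{(1,0)},x^{(0,1)}$. The ring $R$ is generated by $t$, $tx$, $\xi=x^{-1}$, and the units $\alpha=x^2/y$ and $\beta=ty$ together with their inverses. Here $B=K[\alpha^{\pm1},\beta^{\pm1}]$. Since $tx=\alpha\beta\xi$ and $t=\alpha\beta\xi^2$, we find
$$R=B[\xi],\qquad R/tR=B[\xi]/(\xi^2).$$
The basis elements $1$ and $\xi$ represent the two cosets, and they account for the coefficient $2$ in the product.
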